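\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\RL}{RL}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\VG}{VG}
\newcommand{\RLbar}{\overline{\RL}}

\title{The Number of Realizable Tropical Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

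\maketitle

\begin{abstract}
  We determine the growth of the number of combinatorial types of tropicalized linear
  spaces, that is, of the matroid subdivisions of the hypersimplex that are induced by
  points of the tropical Grassmannian. Beyond rank and corank two, these types had been
  counted only for a few small parameters.

  First, we prove that for every fixed rank $r\ge2$ the number of labeled types on $n$
  elements is $n^{(r-1)^2n}$, up to a factor exponential in $n$. The main step assigns
  linearly independent polynomials of low degree to the types. As a consequence,
  arbitrary realizable tropical linear spaces, and in particular valuated gammoids, have
  at first order no more types than Stiefel tropical linear spaces.

  Second, we let the rank vary. Uniformly for $2\le r\le n-2$, the logarithm of the
  number of types is asymptotic to $(r-1)(n-r-1)\log\binom{n-2}{r-1}$. Both results hold
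  over every algebraically closed field with a nontrivial valuation.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Motivation: degenerations of linear spaces}

When $n$ points on a projective line move in a one-parameter family, the way in which
they collide is described by a tree with $n$ labeled leaves. There are $(2n-5)!!$
trivalent such trees, and $n^n2^{\pm\Oh(n)}$ trees in all. For $n$ points, or dually $n$
hyperplanes, in $\PP^{r-1}$, the tree is replaced by a subdivision of the hypersimplex
$\Delta(r,n)$ into matroid polytopes~\cite{Kap93}. This subdivision describes the
components of the limit arrangement~\cite{HKT06}, and it is the combinatorial type of the
tropical linear space attached to the family~\cite{SS04,Spe08}.

\medskip

How many subdivisions arise in this way? Speyer and Sturmfels~\cite{SS04} began this
enumeration when they introduced the tropical Grassmannian, and treated $r=2$ and
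$(r,n)=(3,6)$. The cases $(3,7)$ and $(3,8)$ required large
computations~\cite{HJJS09,BBRS20}. The obstacle for $r\ge3$ is that a subdivision need
not come from any family, so the count cannot be read off a combinatorial description.
To our knowledge, the growth in $n$ was not known for any $r\ge3$. We determine it for
every rank.

\subsection{Contributions}\label{sec:contributions}

We start with the objects that we count.

\paragraph{Realizable tropical linear spaces.}

Throughout, $K$ is an algebraically closed field with a nontrivial valuation
$\val\colon K\to\R\cup\{\infty\}$, for instance the field of complex Puiseux series.
Logarithms are in base~$2$. Let $X$ be an $r\times n$ matrix of rank $r$ over $K$. For
$B\in\binom{[n]}{r}$, let $p_B(X)$ be the maximal minor of $X$ on the columns in $B$, and
put
\[
  w_B\coloneqq\val p_B(X).
\]
The vector $w$ is a \emph{valuated matroid}~\cite{DW92}. Its \emph{support}
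$\B\coloneqq\{B\colon w_B<\infty\}$ is the set of bases of the matroid of $X$. Let
$e_B\in\{0,1\}^n$ be the indicator vector of $B$. As $x$ ranges over $\R^n$, the
polytopes
\[
  \conv\Bigl\{e_B\colon B\text{ minimizes }w_B-\sum_{i\in B}x_i\Bigr\}
\]
are the cells of a subdivision $\Sigma(w)$ of $\conv\{e_B\colon B\in\B\}$. The
tropicalization of the row space of $X$ is a subcomplex of the complex dual to
$\Sigma(w)$, see~\cite{Spe08}. We call $\Sigma(w)$ the \emph{(labeled combinatorial)
type} of $X$.

We write $\RLbar(r,n)$ for the set of types of all such matrices, and $\RL(r,n)$ for the
set of types of matrices whose maximal minors are all nonzero. The members of
$\RL(r,n)$ are subdivisions of the hypersimplex
$\Delta(r,n)\coloneqq\conv\{e_B\colon B\in\binom{[n]}r\}$. In the terminology
of~\cite{HJJS09}, they correspond to the cones of the Dressian whose relative interior
meets the tropical Grassmannian. Both sets depend on $K$, but our estimates do not.

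\paragraph{Fixed rank.}

Our main result extends the count of trees to every rank, with the same precision.

\begin{theorem}\label{thm:fixed}
  For every fixed $r\ge2$, as $n\to\infty$,
  \[
    2^{-\Oh(n)}\,n^{(r-1)^2n}\;\le\;\#\RL(r,n)\;\le\;\#\RLbar(r,n)
    \;\le\;2^{\Oh(n)}\,n^{(r-1)^2n},
  \]
  where the implicit constants depend only on $r$.
\end{theorem}

\noindent
The upper bound is the heart of the paper. We prove it in an explicit form, valid for all
$r$ and $n$, in Proposition~\ref{prop:upper}.

\paragraph{Valuated gammoids.}

Let $m\ge0$ and let $W$ be an $(r+m)\times(n+m)$ matrix over $\R\cup\{\infty\}$. For
$B\in\binom{[n]}r$, let $w_B$ be the least weight of a perfect matching between the rows
of $W$ and the columns in $B\cup\{n+1,\dots,n+m\}$. If $w$ is not identically $\infty$,
it is called a \emph{valuated gammoid}~\cite{HLSV24}. The case $m=0$ gives the
\emph{Stiefel} tropical linear spaces~\cite{FR15}. Let $\VG(r,n)$ be the set of
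subdivisions $\Sigma(w)$ obtained in this way, with no restriction on $m$.

\begin{corollary}\label{cor:gammoids}
  For every fixed $r\ge2$, as $n\to\infty$, $\#\VG(r,n)=n^{(r-1)^2n+o(n)}$.
\end{corollary}

\noindent
This growth is already reached for $m=0$. Additional columns, however many, therefore
leave the leading term unchanged.

\paragraph{Arbitrary rank.}

When $r$ is allowed to grow with $n$, we obtain the logarithm of the number of types at
first order.

\begin{theorem}\label{thm:uniform}
  As $n\to\infty$, uniformly for $2\le r\le n-2$,
  \[
    \log\#\RL(r,n)=(1+o(1))\,(r-1)(n-r-1)\log\binom{n-2}{r-1},
  \]
  and the same holds for $\RLbar(r,n)$.
\end{theorem}

\noindent
For example, $\#\RL(\lfloor n/2\rfloor,n)=2^{(1/4+o(1))n^3}$. The two quantities in the
formula have a geometric meaning. The space of configurations of $n$ points in
$\PP^{r-1}$, up to projective equivalence, has dimension $(r-1)(n-r-1)$, and
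$\binom{n-2}{r-1}$ is the largest number of maximal cells that a type can
have~\cite{Spe08}.

\subsection{Context and related work}\label{sec:related}

We describe what was known about the neighbouring counting problems, and where the
ingredients of our proofs come from.

\paragraph{Tropical Grassmannians and Dressians.}

The Dressian parametrizes all tropical linear spaces, realizable or not. For $r=3$ its
dimension is quadratic in $n$, whereas that of the tropical Grassmannian is
linear~\cite[Theorem~3.6]{HJJS09}. Pendavingh~\cite{Pen24} gave upper bounds on the
number of its cones. No such bound can be close to $\#\RL(r,n)$ when $3\le r\le n-3$,
since the Dressian has at least $2^{\binom nr/n}$ cones,
by~\cite[Corollary~3.5]{HJJS09} and~\cite{GS80}. Indeed, Theorem~\ref{thm:uniform} shows
that throughout this range the realizable types are negligible among all types, even on a
logarithmic scale. We stress that we count subdivisions. The Gr\"obner fan structure on
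the tropical Grassmannian is finer, and we make no claim about its size.

\paragraph{Stiefel tropical linear spaces.}

The closest earlier result is due to Allamigeon, Chen, Gaubert and Goaoc. For fixed $r$,
they proved~\cite[Corollary~1.2]{ACGG26} that the number of regular triangulations of
$\Delta^{n-1}\times\Delta^{r-1}$ lies between
\begin{equation}\label{eq:acgg}
  2^{-\Oh(n)}\,(n/\log n)^{(r-1)^2n}\qquad\text{and}\qquad 2^{\Oh(n)}\,n^{(r-1)^2n}.
\end{equation}
These triangulations are vertex figures of types of Stiefel tropical linear
spaces~\cite{Kap93,HJS14,FR15}. Hence~\eqref{eq:acgg} gives the lower bound of
Theorem~\ref{thm:fixed} up to a factor $(\log n)^{\Oh(n)}$, which we remove. The upper
bound in~\eqref{eq:acgg} encodes a triangulation by a sum of incidence matrices of optimal
matchings, and counts these sums one point at a time. That encoding is not available for
a general matrix over $K$: terms of a minor may cancel, and then the type is not a
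function of the valuations of the entries. Our proof ends with the same count, applied to
the monomials that span a space of polynomials.

\paragraph{Techniques for counting realizable structures.}

The usual \emph{upper bounds} for realizable objects count sign patterns or zero patterns
of polynomials~\cite{War68,GP86,Alo86,RBG01,Nel18}. For $m$ conditions of bounded degree
on $D\le m$ variables, they have the form $(Cm/D)^D$. For fixed $r$, a type is specified
by the outcomes of $\Theta(n^{r+2})$ three-term Pl\"ucker relations in about $(r-1)n$
variables. A bound of that form would thus give the exponent $(r+1)(r-1)$ in place of
$(r-1)^2$. We use the linear independence method of R\'onyai, Babai and
Ganapathy~\cite{RBG01}, with a matrix that becomes triangular after reduction to the
residue field. To keep the degrees low, we group the Pl\"ucker relations into trees, as
in~\cite{HJJS09}, and record each tree by four cyclic orders. The link between cyclic
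orders and the length of a tree is classical in phylogenetics, see~\cite{SeS04}.

Our \emph{lower bounds} count representable matroids, which occur as cells of types. In
fixed rank we place new points on hyperplanes spanned by old ones, in the tradition
of~\cite{GP86,Alo86}. Inserting them in one batch, as in~\cite{Sau21,ACGG26}, costs a
factor $(\log n)^{\Oh(n)}$, so we use $\Theta(\log\log n)$ batches. In large rank we
prescribe all the vanishing minors at once and solve for the matrix in power series.

\section{The upper bounds of Theorems~\ref{thm:fixed} and~\ref{thm:uniform}}
\label{sec:upper}

This section proves the following bound. The proof applies to any valued field.

\begin{proposition}\label{prop:upper}
  For $n\ge r\ge2$,
  \[
    \#\RLbar(r,n)\;\le\;\binom nr\,(r+1)^{n-r}
    \left(2r^2\binom{n-1}{r-1}\right)^{(r-1)(n-r)}.
  \]
\end{proposition}

\noindent
We first describe a type by a family of trees, and each tree by cyclic orders. We then
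turn these cyclic orders into a polynomial.

\subsection{Preparation: some background on valuated matroids and trees}

\paragraph{Three-term relations.}

Let $X$ be an $r\times n$ matrix of rank $r$, with matroid $M$ and valuated matroid $w$.
For $S\in\binom{[n]}{r-2}$ and distinct $i,j\notin S$, we abbreviate $S\cup\{i,j\}$ by
$Sij$. By the Pl\"ucker relations, for distinct $i,j,k,l\notin S$ the minimum of
\begin{equation}\label{eq:three}
  w_{Sij}+w_{Skl},\qquad w_{Sik}+w_{Sjl},\qquad w_{Sil}+w_{Sjk}
\end{equation}
is attained at least twice. We use the following theorem of Olarte, Panizzut and
Schr\"oter.

\begin{theorem}[{\cite[Theorem~14]{OPS19}}]\label{thm:ops}
  Let $w$ and $w'$ be valuated matroids with the same support. Then
  $\Sigma(w)=\Sigma(w')$ if and only if, for all $S,i,j,k,l$, the same terms
  of~\eqref{eq:three} attain the minimum for $w$ and for $w'$.
\end{theorem}

\paragraph{Trees.}

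Suppose that $S\in\binom{[n]}{r-2}$ is independent in $M$. Modulo the span of the columns
in $S$, the other columns become vectors in a plane, and $p_{Sij}(X)$ is the determinant
of the $i$th and $j$th of them, up to sign and a common factor. The nonzero vectors fall
into classes of parallel vectors. Let $L_S$ consist of the least index of each class. We
call $S$ \emph{active} if it is independent and $\#L_S\ge4$. The active sets and the sets
$L_S$ depend only on $M$, and $Sij$ is a basis for all distinct $i,j\in L_S$.

Our trees have no vertex of degree two. An edge is \emph{internal} if it is not incident
to a leaf. Deleting an internal edge divides the leaves into two \emph{sides}, and this
bipartition is a \emph{split} of the tree. Let $S$ be active. By the description of
valuated matroids of rank two (\cite[Theorem~3.4]{SS04}, see also~\cite[\S4.3]{MS15}),
there are a tree $T_S$ with leaf set $L_S$, a length $\ell_e>0$ for each internal edge
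$e$, and reals $(c_i)_{i\in L_S}$ such that
\begin{equation}\label{eq:tree}
  w_{Sij}=c_i+c_j-\sum_{e\text{ separates }i\text{ from }j}\ell_e
  \qquad\text{for all distinct }i,j\in L_S.
\end{equation}
Here and below, sums over $e$ run over internal edges.

\begin{lemma}\label{lem:splits}
  The type of $X$ is determined by $M$ and by the splits of the trees $T_S$, for $S$
  active.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:ops}, it suffices to recover which terms of~\eqref{eq:three} are
  minimal. The matroid $M$ tells us which terms are infinite. If one term is infinite,
  then the other two are equal, and we are done. Otherwise $S$ is active and $i,j,k,l$
  lie in four different classes. Replacing an index by the least index of its class adds
  the same constant to the three terms, so we may assume that $i,j,k,l\in L_S$.
  By~\eqref{eq:tree}, the term $w_{Sij}+w_{Skl}$ then fails to be minimal exactly when
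  some split of $T_S$ separates $\{i,j\}$ from $\{k,l\}$.
\end{proof}

\paragraph{Cyclic orders.}

We view a cyclic order $\pi$ on $L_S$ as a cycle with vertex set $L_S$. An \emph{arc} of
$\pi$ is a set of consecutive elements. For an internal edge $e$ of $T_S$, let
$\crs_e(\pi)$ be the number of edges of $\pi$ that join the two sides of $e$. Then
$\crs_e(\pi)\ge2$, with equality if and only if the sides of $e$ are arcs of $\pi$.
Summing~\eqref{eq:tree} over the edges of $\pi$ gives
\begin{equation}\label{eq:tour}
  \sum_{ij\in\pi}w_{Sij}=2\sum_{i\in L_S}c_i-\sum_e\ell_e\,\crs_e(\pi).
\end{equation}

\subsection{Four cyclic orders determine a tree}

The next lemma is responsible for the exponent in Proposition~\ref{prop:upper}. What
matters is that the number of cyclic orders does not depend on the tree.

\begin{lemma}\label{lem:four}
  For every tree $T$ with leaf set $L$, $\#L\ge4$, there are cyclic orders
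  $\pi_1,\dots,\pi_4$ on $L$ with the following property. A set $Y\subset L$ with
  $2\le\#Y\le\#L-2$ is an arc of all four orders if and only if it is a side of an
  internal edge of $T$.
\end{lemma}

\begin{proof}
  Delete a leaf $z$ and root the remaining tree at its neighbour. Every node other than a
  leaf has at least two children, which we number $1,2,\dots$. Write $L_u$ for the set of
  leaves below a node $u$, with $L_u=\{u\}$ if $u$ is a leaf. An ordering of the children
  of every node defines a depth-first linear order on $L\setminus\{z\}$, in which every
  $L_u$ is an interval. We consider four orderings of the children:
  \begin{enumerate}[label=(\arabic*)]
    \item the increasing one at every node;
    \item the increasing one at nodes of even depth and the decreasing one at nodes of
      odd depth;
    \item at every node, the increasing one with the pairs $(1,2),(3,4),\dots$ swapped;
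    \item at every node, the increasing one with the pairs $(2,3),(4,5),\dots$ swapped.
  \end{enumerate}
  We close the $s$th linear order into a cyclic order $\pi_s$ by appending $z$. Every
  internal edge has a side of the form $L_u$, so its sides are arcs of all four orders.

  Conversely, let $Y$ be a common arc with $2\le\#Y\le\#L-2$. Passing to the complement,
  we may assume that $z\notin Y$, so that $Y$ is an interval of the four linear orders.
  Let $u$ be the lowest common ancestor of $Y$.

  We claim that for every child $c$ of $u$, the set $L_c$ is contained in $Y$ or disjoint
  from it. Suppose not. Then $c$ has at least two children, so we can find
  $x\in L_c\cap Y$ and $y\in L_c\setminus Y$ below different children of $c$. By the
  choice of $u$, there is $x'\in Y$ below another child of $u$. In the first order, $x'$
  is not between $x$ and $y$ because $L_c$ is an interval, and $y$ is not between $x$ and
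  $x'$ because $Y$ is an interval. So $x$ is the middle one of the three. The order of
  $x$ and $y$ is decided at $c$, and the side of $\{x,y\}$ on which $x'$ lies is decided
  at $u$. The second order reverses exactly one of these two decisions. It therefore puts
  $y$ between $x$ and $x'$, a contradiction.

  Let $u$ have $m$ children. By the claim and the first order, $Y$ is the set of leaves
  below the children $i,i+1,\dots,j$ of $u$, for some $i<j$. If $j<m$, one of the last two
  orders swaps $j$ and $j+1$, and so puts the child $j+1$ between the children $i$ and
  $j$. If $i>1$, one of them swaps $i-1$ and $i$, and so puts the child $i-1$ between the
  children $i$ and $j$. Both are impossible, hence $Y=L_u$. Since $\#Y\le\#L-2$, the node
  $u$ is not the root, and $Y$ is a side of the internal edge above $u$.
\end{proof}

\subsection{The polynomial of a type}

\paragraph{Normal forms.}

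Multiplying $X$ on the left by an invertible matrix adds a constant to $w$. Rescaling its
columns adds a function of the form $B\mapsto\sum_{i\in B}x_i$. Neither operation changes
the type. For every $\sigma\in\RLbar(r,n)$ we can thus fix a matrix $X_\sigma$ of type
$\sigma$ in which $r$ columns form the identity matrix, and every other column is either
zero or has an entry equal to $1$. We record these $r$ columns and, for each other
column, the position of such an entry or the fact that the column is zero. This record is
the \emph{shape} of $\sigma$. There are at most $\binom nr(r+1)^{n-r}$ shapes.

\paragraph{Construction.}

Let $\B_\sigma$ be the set of bases of $X_\sigma$. For every active set $S$, fix a tree
$T^\sigma_S$ as in~\eqref{eq:tree}, and let $\pi^\sigma_{S,1},\dots,\pi^\sigma_{S,4}$ be
cyclic orders given by Lemma~\ref{lem:four} for this tree. For $B\in\B_\sigma$, let
$\mu^\sigma_B$ be the number of pairs $(S,s)$ such that $S\subset B$ is active and
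$B\setminus S$ is an edge of $\pi^\sigma_{S,s}$. Then $\mu^\sigma_B\le4\binom r2$. We put
$N\coloneqq4\binom r2+1$ and define
\[
  Q_\sigma\coloneqq\prod_{B\in\B_\sigma}p_B^{\,N-\mu^\sigma_B},
\]
a polynomial in the entries of an $r\times n$ matrix. All its exponents lie between $1$
and $N$.

\begin{lemma}\label{lem:dominance}
  Let $\sigma,\tau\in\RLbar(r,n)$.
  \begin{enumerate}[label=(\roman*)]
    \item We have $Q_\tau(X_\sigma)\ne0$ if and only if $\B_\tau\subseteq\B_\sigma$.
    \item If $\B_\tau=\B_\sigma$, then $\val Q_\tau(X_\sigma)\ge\val Q_\sigma(X_\sigma)$.
      Equality holds if and only if, for every active set $S$, every split of
      $T^\sigma_S$ is a split of $T^\tau_S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~(i) holds because the exponents are positive. In~(ii), the two types have the same
  active sets $S$ and the same sets $L_S$. If $w$ is the valuated matroid of $X_\sigma$,
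  then
  \[
    \val Q_\tau(X_\sigma)=N\sum_{B\in\B_\sigma}w_B
    -\sum_{S}\sum_{s=1}^4\ \sum_{ij\in\pi^\tau_{S,s}}w_{Sij}.
  \]
  We subtract the same identity for $\tau=\sigma$ and apply~\eqref{eq:tour}. Since
  $\crs_e(\pi^\sigma_{S,s})=2$ for every internal edge $e$ of $T^\sigma_S$, we get
  \[
    \val Q_\tau(X_\sigma)-\val Q_\sigma(X_\sigma)
    =\sum_S\sum_{s=1}^4\ \sum_{e\in T^\sigma_S}\ell_e
    \bigl(\crs_e(\pi^\tau_{S,s})-2\bigr).
  \]
  Every term is nonnegative. The sum vanishes if and only if, for every $S$, the sides of
  the internal edges of $T^\sigma_S$ are arcs of all four orders $\pi^\tau_{S,s}$. By
  Lemma~\ref{lem:four}, this is the stated condition.
\end{proof}

\begin{lemma}[Independence lemma]\label{lem:independence}
  For every nonempty $\mathcal F\subseteq\RLbar(r,n)$, the matrix
  $\bigl(Q_\tau(X_\sigma)\bigr)_{\sigma,\tau\in\mathcal F}$ is invertible.
\end{lemma}

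\begin{proof}
  Group the types by their set of bases, and order the groups by a linear extension of
  inclusion. By Lemma~\ref{lem:dominance}(i), the matrix is block triangular. It remains
  to consider one diagonal block.

  Within a group, write $\sigma\preceq\tau$ if every split of $T^\sigma_S$ is a split of
  $T^\tau_S$ for all active $S$. By Lemma~\ref{lem:splits}, this relation is
  antisymmetric, so it is a partial order. Divide the row $\sigma$ of the block by
  $Q_\sigma(X_\sigma)\ne0$. By Lemma~\ref{lem:dominance}(ii), all entries now lie in the
  valuation ring, the diagonal entries equal $1$, and the entry $(\sigma,\tau)$ lies in
  the maximal ideal unless $\sigma\preceq\tau$. Over the residue field, the block is thus
  triangular with unit diagonal, with respect to a linear extension of $\preceq$. Its
  determinant has residue $1$ and is therefore nonzero.
\end{proof}

\subsection{Completing the proof of the upper bounds}

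\begin{proof}[Proof of Proposition~\ref{prop:upper}]
  Let $\mathcal F$ be the set of types of a given shape. The matrices $X_\sigma$,
  $\sigma\in\mathcal F$, lie in an affine space $\mathcal A$ whose coordinates are at most
  $r-1$ entries in each of $n-r$ columns. By Lemma~\ref{lem:independence}, the
  restrictions to $\mathcal A$ of the polynomials $Q_\tau$, $\tau\in\mathcal F$, are
  linearly independent.

  A column occurs in $\binom{n-1}{r-1}$ maximal minors, so each $Q_\tau$ has degree at
  most $\delta\coloneqq N\binom{n-1}{r-1}$ in the entries of any one column. There are at
  most $(\delta+1)^{r-1}$ monomials of degree at most $\delta$ in $r-1$ variables. Hence
  $\#\mathcal F\le(\delta+1)^{(r-1)(n-r)}$. Finally
  $\delta+1\le2r^2\binom{n-1}{r-1}$, because $N+1\le 2r^2$. Summing over the shapes
  gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorems~\ref{thm:fixed}
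and~\ref{thm:uniform}]
  For fixed $r$, it suffices to insert $\binom{n-1}{r-1}\le n^{r-1}$ in
  Proposition~\ref{prop:upper}.

  For Theorem~\ref{thm:uniform} we may assume that $r\le n/2$. Indeed, passing from a
  subspace of $K^n$ to its orthogonal complement replaces $w_B$ by $w_{[n]\setminus B}$,
  up to a constant. So both counts, like the formula in the theorem, are invariant under
  $r\mapsto n-r$. Put $\lambda\coloneqq\log\binom{n-2}{r-1}$. We have
  $\binom{n-1}{r-1}\le2\binom{n-2}{r-1}$ and $\log\binom nr\le2(n-r)$, so
  Proposition~\ref{prop:upper} yields
  \[
    \log\#\RLbar(r,n)\le(r-1)(n-r)\bigl(\lambda+\Oh(\log r)\bigr)
  \]
  with an absolute constant. Since $\lambda\ge\log(n-2)$ and $\lambda\ge r-1$, we have
  $\log r=o(\lambda)$ uniformly in $r$. Moreover $n-r=(1+o(1))(n-r-1)$.
\end{proof}

\section{The lower bound of Theorem~\ref{thm:fixed}}\label{sec:lower-fixed}

Let $\kappa$ be the residue field of $K$, which is algebraically closed. Let $\RM(r,n)$
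be the set of matroids of rank $r$ on $[n]$ that are representable over $\kappa$. By the
Nullstellensatz, it contains every such matroid that is representable over an extension
of $\kappa$. We first reduce both lower bounds to lower bounds on $\#\RM(r,n)$. We then
treat fixed ranks.

\subsection{From matroids to types}

\begin{lemma}\label{lem:cells}
  For $n>r\ge2$, we have $\#\RL(r,n)\ge(2r)^{-n}\,\#\RM(r,n)$.
\end{lemma}

\begin{proof}
  Let $M\in\RM(r,n)$, and lift a representation of $M$ over $\kappa$ to a matrix $X$ over
  the valuation ring. Each entry has infinitely many lifts, and a nonzero polynomial does
  not vanish on a product of infinite sets. We may therefore choose $X$ with all maximal
  minors nonzero. Then $w_B\ge0$ for all $B$, with equality exactly for the bases of $M$.
  Thus the polytope $\conv\{e_B\colon B\text{ basis of }M\}$, which determines $M$, is a
  cell of a member of $\RL(r,n)$.

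  It remains to see that a member of $\RL(r,n)$ has at most $(2r)^n$ cells. Refine it to
  a triangulation with no new vertices. The hypersimplex is contained in the $r$th dilate
  of the standard $(n-1)$-simplex, so its normalized volume is at most $r^{n-1}$. The
  triangulation thus has at most $r^{n-1}$ maximal simplices, and at most $2^nr^{n-1}$
  simplices in all. Every cell contains a simplex of its own dimension, and different
  cells give different simplices.
\end{proof}

\subsection{Intersections of spanned hyperplanes}

Fix $r\ge3$ and put $d\coloneqq r-1\ge2$. Let $\Omega$ be an algebraically closed
extension of $\kappa$ of infinite transcendence degree. A tuple of $k$ points of
$\PP^d(\Omega)$ is \emph{generic} if it lies on no proper subvariety of $(\PP^d)^k$
defined over $\kappa$. A sequence of points is \emph{$k$-generic} if every $k$ or fewer
of its points form a generic tuple.

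An \emph{array} is a $d\times d$ table of distinct points. If these $d^2$ points are
generic, then the rows span $d$ hyperplanes with a single common point, which we call the
\emph{meet} of the array. The \emph{incidence graph} of a family of arrays is the
bipartite graph that joins each array to its $d^2$ points.

\begin{lemma}\label{lem:meets}
  Consider arrays whose points are taken from a generic tuple $P$.
  \begin{enumerate}[label=(\roman*)]
    \item If a hyperplane spanned by $d$ points of $P$ contains the meet of an array $R$,
      then these $d$ points form a row of $R$.
    \item If the incidence graph of $R_1,\dots,R_k$ is a forest, then their meets form a
      generic tuple.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $f_0,\dots,f_d$ be a basis of $\Omega^{d+1}$. Both parts use the following
  specialization of an array: for every $i\in[d]$, the $i$th row consists of the $d$
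  vectors $f_l$ with $l\ne i$, in any order. These rows span independent hyperplanes,
  which meet in the point $f_0$.

  (i) Let $Y$ be a set of $d$ points of $P$ that is not a row of $R$. By Cramer's rule,
  the determinant of $Y$ and the meet of $R$ is a polynomial with integer coefficients in
  the coordinates of the points. It suffices to show that it is nonzero for one
  specialization. There is a bijection $\varphi\colon Y\to[d]$ with $\varphi(y)\ne i$
  whenever $y$ lies in the $i$th row. This follows from Hall's theorem, as each $y$
  excludes at most one value and no value is excluded by all of $Y$. Send each $y\in Y$
  to $f_{\varphi(y)}$, and complete the rows of $R$ to the specialization above. The
  determinant becomes a nonzero multiple of $\det(f_0,\dots,f_d)$.

  (ii) We use induction on $k$. Root a component of the forest, and take an array of that
  component farthest from the root, say $R_k$. Then $R_k$ has a point $p$ such that its
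  $d^2-1$ other points belong to no other array. Say that $p$ lies in the first row. Let
  $\kappa'$ be the field of definition over $\kappa$ of all points of $P$ except these
  $d^2-1$. The latter are generic over $\kappa'$, and the meet of $R_k$ is their image
  under a rational map defined over $\kappa'$. This map is dominant: to reach a point
  $x\ne p$, use the specialization above for a basis in which $f_0$ represents $x$ and
  $f_2$ represents $p$. Hence the meet of $R_k$ is generic over $\kappa'$. The other meets
  are defined over $\kappa'$ and form a generic tuple by induction.
\end{proof}

\subsection{Point sequences with many extensions}

We now show that a sufficiently generic point sequence has many extensions whose new
points are again fairly generic, so that the construction can be repeated. Put
$\Delta\coloneqq8d^6$.

\begin{lemma}[Extension lemma]\label{lem:extension}
  Let $k\ge2$, let $t\ge4d^2\Delta^{2k+1}$, and let $1\le t'\le2d^4t$. Let $P$ be a
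  $d^2k$-generic sequence of $t$ points. Then there are at least
  \[
    \left(\frac{(t/2)^{d^2}}{(d!)^{d+1}}\right)^{t'}
  \]
  sequences $P'$ of $t'$ points, all $k$-generic, such that the concatenations $(P,P')$
  have pairwise distinct matroids.
\end{lemma}

\begin{proof}
  We choose $t'$ arrays in $P$ one after the other, and let $P'$ be the sequence of their
  meets. The points of a new array are also chosen one after the other. In the incidence
  graph of the previous arrays, each of them is required to have degree less than
  $\Delta$, and to be at distance more than $2k$ from the points already chosen for the
  new array. Consequently, the incidence graph always has maximum degree at most $\Delta$,
  and it has no cycle of length at most $2k$.

  The graph has at most $d^2t'\le2d^6t$ edges, so the degree condition excludes at most
  $t/4$ points. The distance condition excludes at most $d^2\Delta^{2k+1}\le t/4$ points.
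  There are thus at least $(t/2)^{d^2}$ choices for each array. Two arrays involve at most
  $2d^2\le d^2k$ points, so Lemma~\ref{lem:meets}(i) applies to them. If they have the
  same meet, they differ only by the order of the rows and the orders within the rows. So
  at most $(d!)^{d+1}$ arrays share a meet. At each step we keep only one array for each
  available meet. This leaves at least the stated number of sequences of choices.

  Any $k$ of the chosen arrays involve at most $d^2k$ points, and their incidence graph is
  a forest, since a cycle in it would have length at most $2k$. By
  Lemma~\ref{lem:meets}(ii), the sequence $P'$ is $k$-generic.

  Finally, consider the first step at which two sequences of choices differ, and let
  $x\ne x'$ be the two meets chosen at this step. Some row of the array of $x$ spans a
  hyperplane that misses $x'$. This row, together with the new point, is a basis in the
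  second configuration and not in the first.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:fixed}}

\begin{proposition}\label{prop:lower-fixed}
  For every fixed $r\ge3$, as $n\to\infty$,
  $\log\#\RM(r,n)\ge(r-1)^2\,n\log n-\Oh(n)$.
\end{proposition}

\begin{proof}
  Let $\varepsilon\coloneqq d^{-4}$, and let $h$ be the least integer with
  $d^{4h}\ge\log n$. Put
  \[
    t_j\coloneqq\bigl\lfloor(1-\varepsilon)\varepsilon^{h-j}n\bigr\rfloor
    \quad(1\le j\le h),\qquad
    t_0\coloneqq n-\sum_{j=1}^ht_j,\qquad
    k_j\coloneqq2d^{2(h-j)}\quad(0\le j\le h).
  \]
  Then $\varepsilon^hn\le t_0\le\varepsilon^hn+h$, so $t_0=\Theta(n/\log n)$. For large
  $n$ we have $t_j\ge\varepsilon^{h-j}n/2$ for $0\le j\le h$, and hence
  $t_j\le2d^4t_{j-1}$ for $1\le j\le h$. Also $k_j=\Oh(\sqrt{\log n})$, so
  $\Delta^{2k_j+1}=n^{o(1)}$, and $k_{j-1}=d^2k_j$.

  Start with a generic tuple $P_0$ of $t_0$ points. For $j=1,\dots,h$, apply
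  Lemma~\ref{lem:extension} to $P_{j-1}$, with $k=k_j$ and $t'=t_j$, to choose a
  $k_j$-generic sequence $P_j$. Each run produces a sequence $(P_0,\dots,P_h)$ of $n$
  points spanning $\PP^d$. If two runs first differ in $P_j$, their matroids differ on the
  labels of $(P_{j-1},P_j)$. Therefore
  \[
    \log\#\RM(r,n)\ge d^2\sum_{j=1}^ht_j\log t_{j-1}-\Oh(n)
    =d^2(n-t_0)\log n-d^2\sum_{j=1}^ht_j\log\frac n{t_{j-1}}-\Oh(n).
  \]
  Now $t_0\log n=\Oh(n)$, and the last sum is at most
  $n\sum_{i\ge0}\varepsilon^i\log(2\varepsilon^{-i-1})=\Oh(n)$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:fixed}]
  For $r\ge3$, combine Lemma~\ref{lem:cells} and Proposition~\ref{prop:lower-fixed}. For
  $r=2$, the $(2n-5)!!=n^n2^{-\Oh(n)}$ trivalent trees give distinct members of
  $\RL(2,n)$, by~\cite[Theorem~3.4]{SS04}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gammoids}]
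  Let $K$ be the field of complex Hahn series with real exponents. Given $W$, form the
  matrix with entries $\alpha_{ij}t^{W_{ij}}$, where $t^\infty=0$ and the
  $\alpha_{ij}\in\C$ are algebraically independent over $\mathbb Q$. No terms cancel in
  its minors, so their valuations are the least weights of perfect matchings. Its last
  $m$ columns are independent, because $w$ is not identically $\infty$. Modulo their span,
  the first $n$ columns form an $r\times n$ matrix whose valuated matroid is $w$, up to a
  constant. Thus $\VG(r,n)\subseteq\RLbar(r,n)$, and the upper bound follows from
  Theorem~\ref{thm:fixed}.

  For the lower bound, take $m=0$ and $W=(I\mid W')$, where $I$ has zeros on the diagonal
  and $\infty$ elsewhere, and $W'$ is real. The vertex figure of $\Sigma(w)$ at
  $e_{[r]}$ is the regular subdivision of $\Delta^{r-1}\times\Delta^{n-r-1}$ with heights
  $W'$, see~\cite{Kap93,HJS14,FR15}. It remains to apply~\eqref{eq:acgg} with $n-r$ in
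  place of $n$.
\end{proof}

\section{The lower bound of Theorem~\ref{thm:uniform}}\label{sec:lower-uniform}

When $r$ is proportional to $n$, inserting points one at a time loses a constant factor
in the exponent, because a new point only depends on the earlier ones. We instead choose,
for almost every entry of the matrix, a minor that is required to vanish, and we solve
all these equations together.

\subsection{Matrices with prescribed vanishing minors}

\begin{proposition}\label{prop:blocks}
  Let $q\ge3$ and $u,v\ge1$ be integers with $q(u+1)\le r$ and $q(v+1)\le n-r$. Then
  \[
    \#\RM(r,n)\ge\binom{u+v}{u}^{q(q-1)(q-2)uv}.
  \]
\end{proposition}

\begin{proof}
  Adding loops and coloops, we may assume that $r=q(u+1)$ and $n-r=q(v+1)$. The matroid
  of a matrix $(I_r\mid F)$ determines which square submatrices of $F$ are singular. We
  construct matrices $F$ for which these data are pairwise distinct.

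  \medskip

  Index the rows of $F$ by the pairs $(a,i)$ with $a\in[q]$ and $0\le i\le u$, and its
  columns by the pairs $(b,j)$ with $b\in[q]$ and $0\le j\le v$. Let $Z^1,\dots,Z^q$ be
  $(u+1)\times(v+1)$ matrices of independent indeterminates, and let $\kappa'$ be the
  field that they generate over $\kappa$. A \emph{free position} is a tuple
  $\xi=(a,i,b,j)$ with $a\ne b$ and $i,j\ge1$. There are $q(q-1)uv$ of them. Given a power
  series $y_\xi\in\kappa'[[t]]$ for each free position, we define $F=F(y)$ by
  \[
    F_{(a,i),(b,j)}\coloneqq
    \begin{cases}
      Z^a_{ij}&\text{if }a=b,\\
      t&\text{if }a\ne b\text{ and }ij=0,\\
      t^2\,y_{(a,i,b,j)}&\text{if }a\ne b\text{ and }i,j\ge1.
    \end{cases}
  \]

  Fix a free position $\xi=(a,i,b,j)$. A \emph{selection} $s$ for $\xi$ consists, for each
  $c\in[q]\setminus\{a,b\}$, of sets $A_c\subseteq\{0,\dots,u\}$ and
  $B_c\subseteq\{0,\dots,v\}$ that have the same size and both contain $0$. By
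  Vandermonde's identity, there are $\binom{u+v}u^{q-2}$ selections. Let $G$ be the square
  submatrix of $F$ with rows $\bigcup_c\{c\}\times A_c$ and columns
  $\bigcup_c\{c\}\times B_c$. Modulo $t$, it is block diagonal with blocks
  $Z^c[A_c,B_c]$, so it is invertible over $\kappa'[[t]]$. Adding the row $(a,i)$ and the
  column $(b,j)$ to $G$ gives, up to sign, the minor
  \begin{equation}\label{eq:border}
    D_{\xi,s}(y)\coloneqq\det\begin{pmatrix}G&t\gamma\\ t\rho&t^2y_\xi\end{pmatrix}
    =t^2\det G\cdot\bigl(y_\xi-\Phi_{\xi,s}(y)\bigr),
    \qquad\Phi_{\xi,s}(y)\coloneqq\rho\,G^{-1}\gamma.
  \end{equation}
  The entries of the vectors $\rho$ and $\gamma$ equal $1$ at the indices $(c,0)$, and
  have the form $t\,y_{\xi'}$ elsewhere. We record two consequences.
  \begin{enumerate}[label=(\alph*)]
    \item The variables $y$ enter $\rho$, $\gamma$ and $G$ only with a factor $t$ or
      $t^2$. So $y\equiv y'\pmod{t^m}$ implies
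      $\Phi_{\xi,s}(y)\equiv\Phi_{\xi,s}(y')\pmod{t^{m+1}}$.
    \item For every $y$, the constant term of $\Phi_{\xi,s}(y)$ is
      \[
        g(s)\coloneqq\sum_{c\ne a,b}
        \frac{\det Z^c[A_c\setminus\{0\},\,B_c\setminus\{0\}]}{\det Z^c[A_c,B_c]},
      \]
      where an empty determinant equals $1$.
  \end{enumerate}
  The denominators in $g(s)$ are irreducible polynomials in disjoint sets of variables,
  and each has larger degree than its nonzero numerator. They are thus exactly the
  irreducible factors of the reduced denominator of $g(s)$. In particular, $g(s)$
  determines $s$.

  \medskip

  Now choose a selection $s_\xi$ for every free position $\xi$. By~(a), the map
  $y\mapsto(\Phi_{\xi,s_\xi}(y))_\xi$ is a contraction for the $t$-adic metric, so it has
  a fixed point $y^*$. By~\eqref{eq:border}, $D_{\xi,s_\xi}(y^*)=0$ for every $\xi$. For a
  selection $s\ne s_\xi$, the constant term of $y^*_\xi-\Phi_{\xi,s}(y^*)$ is
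  $g(s_\xi)-g(s)\ne0$ by~(b), so $D_{\xi,s}(y^*)\ne0$. Hence the matroid of
  $(I_r\mid F(y^*))$ determines every $s_\xi$. This matroid is representable over the
  extension $\kappa'((t))$ of $\kappa$, and the bound follows by counting the families
  $(s_\xi)_\xi$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:uniform}}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:uniform}]
  As before, we assume that $r\le n/2$. Every sequence of ranks has a subsequence that is
  constant or tends to infinity, so it suffices to treat these two cases. For constant
  $r$, the bound follows from Theorem~\ref{thm:fixed}, since
  $\log\binom{n-2}{r-1}=(1+o(1))(r-1)\log n$.

  Suppose that $r\to\infty$, and put
  \[
    q\coloneqq\lfloor\sqrt r\rfloor,\qquad
    u\coloneqq\lfloor r/q\rfloor-1,\qquad
    v\coloneqq\lfloor(n-r)/q\rfloor-1.
  \]
  Then $q\to\infty$ and $u\to\infty$, with $u\le v$, $qu=(1-o(1))r$ and
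  $qv=(1-o(1))(n-r)$. The function
  \[
    E(x,y)\coloneqq x\log\frac{x+y}x+y\log\frac{x+y}y
  \]
  is increasing in each variable and homogeneous of degree one. For integers
  $1\le x\le y$, Stirling's formula gives
  $E(x,y)-\Oh(\log2x)\le\log\binom{x+y}x\le E(x,y)$, and $E(x,y)\ge2x$. Therefore
  \[
    q\log\binom{u+v}u\ge(1-o(1))\,E(qu,qv)\ge(1-o(1))\,E(r,n-r)
    \ge(1-o(1))\log\binom nr.
  \]
  Proposition~\ref{prop:blocks} and Lemma~\ref{lem:cells} now give
  \[
    \log\#\RL(r,n)\ge(1-o(1))\,r(n-r)\log\binom nr-n\log(2r).
  \]
  The last term is negligible, because $r(n-r)\log\binom nr\ge r^2n/2$. Since
  $r(n-r)\ge(r-1)(n-r-1)$ and $\binom nr\ge\binom{n-2}{r-1}$, the proof is complete.
\end{proof}

\end{document}
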